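# Anti-de Sitter solitons with differential rotation boundary: existence up to and beyond the ergoregion threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study horizonless vacuum solutions in AdS$_4$ whose conformal boundary rotates differentially with amplitude $\varepsilon$, normalized so that an ergoregion appears at $\varepsilon=2$. Away from small $\varepsilon$, such solitons have been known only numerically, for a few low multipoles. We prove that they exist for every smooth rotation profile and every $\varepsilon<2$. For every multipolar profile we prove that the family starting at global AdS continues through $\varepsilon=2$, which gives regular vacuum solitons with an ergoregion. We also show that stationary scalar modes, which mark the onset of superradiant hair, occur at amplitudes accumulating at $\varepsilon=2$.

## 1 Introduction

An asymptotically AdS spacetime can be stirred from infinity by prescribing the boundary metric

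$$ds_\partial^2=-dt^2+d\theta^2+\sin^2\theta\,[d\phi+\varepsilon\,\Omega(\theta)dt]^2 . \tag{1.1}$$

Here $\Omega$ is a smooth axisymmetric function on $S^2$, normalized by $\max|\Omega\sin\theta|=1/2$. Then $\partial_t$ is spacelike somewhere on the boundary exactly when $\varepsilon>2$. The multipolar profiles are

$$\Omega_k=\frac{\sin k\theta}{2\sin\theta},\qquad k=2,3,4,\dots$$

Markevičiūtė and Santos [1] found solitons and black holes numerically for $k=2$, with solitons up to $\varepsilon\simeq2.565$. Li, Hu, Song, Sun and Wang [2] did the same for $k=4$, reaching $\varepsilon\simeq2.518$, and reported similar behaviour for $k=6$. They also suggested that superradiant hair is absent for $2<\varepsilon<2.281$. Odd multipoles and planar boundaries were studied numerically in [3, 4].

On the rigorous side, Chruściel and Delay [5] obtained solitons for small $\varepsilon$ from the implicit function theorem, and matter fields and horizons were added in [6]. These constructions perturb a static solution. Large boundary deformations were treated by degree theory in [7], but for static metrics only. We know of no existence theorem at large rotation.

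We prove the following. Solitons are defined precisely in Sec. 2.

**Theorem 1.**

(a) For every $\Omega$ and every $\varepsilon\in[0,2)$ there is a soliton with boundary metric (1.1).

(b) Suppose that $|\Omega\sin\theta|$ attains its maximum only at nondegenerate critical points, as it does for every $\Omega_k$. Then the set of all solitons with $0\le\varepsilon\le2$ is compact. Moreover, for some $\delta>0$ there is a continuous path of solitons, starting at global AdS, along which $\varepsilon$ takes every value in $[0,2+\delta)$.

For $\Omega_k$ and $\varepsilon>2$, no Killing field $\partial_t+c\,\partial_\phi$ is timelike everywhere, so the ergoregion cannot be removed by a change of frame.

**Corollary 2.** In case (b), for each large $n$ there is a soliton on this path, with amplitude $\varepsilon_n>2$, that carries a normalizable time-independent massless scalar field proportional to $e^{in\phi}$. One can take $\varepsilon_n\to2$. No soliton with $\varepsilon\le2$ carries such a field.

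The proof rests on a priori estimates. It uses Chen's curvature estimate [8], and it adapts the time-delay idea of Gao and Wald [9], Anderson's harmonic-radius blow-up [10], the static maximum principles of [11], and the parity argument of analytic bifurcation theory [12]. The main new ingredients are the gradient inequality (3.1) and the bound at the threshold in Sec. 3.4.

Sec. 2 sets up the model, and Sec. 3 contains the estimates. The solitons and their scalar modes are constructed in Sec. 4, and Sec. 5 concludes.

## 2 Model and method

### 2.1 Solitons

We set the AdS radius to one and solve $\mathrm{Ric}(g)=-3g$ on $\mathbb R\times\mathbb R^3$, with

$$g=-N^2dt^2+b^2(d\phi+\omega\,dt)^2+\gamma . \tag{2.1}$$

The functions $N>0$, $b$, $\omega$ and the metric $\gamma$ live on the meridian half-plane $\Sigma$. We require $N$, $\omega$ and $h=\gamma+b^2d\phi^2$ to be smooth on $\mathbb R^3$, so there is no horizon and no singularity. The reference metric is

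$$g_\varepsilon=-(1+r^2)dt^2+\frac{dr^2}{1+r^2}+r^2\left[d\theta^2+\sin^2\theta\,(d\phi+\varepsilon\zeta(r)\Omega\,dt)^2\right],$$

where $\zeta$ is a cutoff vanishing near $r=0$ and equal to one for large $r$.

Let $z=1/r$ near infinity. Tensors are measured with the hyperbolic metric obtained by reversing the sign of $dt^2$ in $g_0$. The symbol $O(z^s)$ includes all covariant derivatives, and $C^{l,\alpha}_s=z^sC^{l,\alpha}$. One has $\mathrm{Ric}(g_\varepsilon)+3g_\varepsilon=O(\varepsilon z^2)$.

A *soliton* is an Einstein metric (2.1) with $g-g_\varepsilon=O(z^{7/4})$. Then $z^2g$ extends in $C^1$ to $z=0$ and induces (1.1) there. We identify solitons related by equivariant diffeomorphisms that differ from the identity by $O(z^{7/4})$. Convergence means convergence of $\varepsilon$, and of $g-g_\varepsilon$ in every $C^{l,\alpha}_{7/4}$, after such diffeomorphisms.

### 2.2 Reduced equations

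Put

$$W=Nb,\quad w=\log W,\quad y=\tfrac14|\nabla w|^2,\quad \sigma=b/N,\quad q=\sigma^2|\nabla\omega|^2,\quad L=\Delta_\gamma+\nabla w\cdot\nabla .$$

Thus $L$ is the wave operator on invariant functions. With $K$ the Gauss curvature of $\gamma$, the Einstein equations are

$$L\log N=3+\tfrac q2,\qquad L\log b=3-\tfrac q2,\qquad \operatorname{div}(W\sigma^2\nabla\omega)=0, \tag{2.2}$$

$$\frac{\nabla^2N}{N}+\frac{\nabla^2b}{b}=(K+3)\gamma+\tfrac12\sigma^2\,d\omega\otimes d\omega . \tag{2.3}$$

The null directions tangent to the symmetry orbits have $d\phi/dt=p$ and $d\phi/dt=-m$, where

$$p=\frac{1-v}{\sigma},\qquad m=\frac{1+v}{\sigma},\qquad v=\sigma\omega .$$

Hence $g_{tt}=-b^2pm$. We write $p_0,m_0=1/\sin\theta\mp\varepsilon\Omega$ for the boundary values. From (2.2),

$$Lp=\sigma|\nabla p|^2,\quad Lm=\sigma|\nabla m|^2,\quad L\log\sigma=-q,\quad Lw=6,\quad \operatorname{div}\big(W\sigma^2\nabla(pm)\big)=0 . \tag{2.4}$$

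Let $S=\frac14\sigma^2(dp\otimes dm+dm\otimes dp)$, with trace-free part $S^\circ$. Equation (2.3) gives

$$\nabla^2w=(3-y)\gamma-\tfrac12dw\otimes dw-S^\circ,\qquad K=-y+\tfrac12\operatorname{tr}S . \tag{2.5}$$

Consequently, in operator norm,

$$\nabla y=\tfrac12(3-3y-S^\circ)\nabla w,\qquad \|S^\circ\|=\tfrac14|1-v^2|\,|\nabla\log p|\,|\nabla\log m| . \tag{2.6}$$

In the static case $\omega=0$ we have $\mathrm{Ric}_h=\nabla_h^2N/N-3h$. Define $P=|\nabla N|^2-N^2$ and $H=N+4Nb^2(1-y)$. Bochner's formula and (2.6) give, respectively,

$$(L-2\nabla\log N\cdot\nabla)P=2|\nabla_h^2N-Nh|^2, \tag{2.7}$$

$$dH=(1-N^2|\nabla\sigma|^2)\,dN-NP\,d(\sigma^2). \tag{2.8}$$

On the axis $H=0$.

**Lemma 3.** Every soliton has $|\omega|\le\varepsilon\max|\Omega|$. If $0\le\varepsilon\le2$, then $\partial_t$ is timelike everywhere. If $\varepsilon<2$, then $\sigma^{-2}\ge1-\varepsilon^2/4$.

*Proof.* The equation for $\omega$ is a weighted Laplace equation for the smooth five-dimensional metric $\gamma+b^2g_{S^3}$. The maximum principle therefore holds across the axis, which gives the first claim.

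The function $pm$ tends to $+\infty$ at the axis, and its boundary values are at least $1-\varepsilon^2/4$. Apply the strong maximum principle to the last equation of (2.4), and use $\sigma^{-2}=pm+\omega^2$. ∎

### 2.3 The DeTurck gauge

Given a reference metric $\tilde g$ with the same symmetries, put $\xi^a=g^{bc}(\Gamma^a_{bc}[g]-\Gamma^a_{bc}[\tilde g])$. The condition $\xi=0$ says that the identity is a harmonic map from $g$ to $\tilde g$. The Einstein–DeTurck equation is

$$\mathrm{Ric}(g)+3g-\nabla_{(a}\xi_{b)}=0 . \tag{2.9}$$

Its linearization at an Einstein metric $g=\tilde g$ is $\frac12(\Delta_L+6)$, where $\Delta_L$ is the Lichnerowicz operator.

Derivatives along the orbits act algebraically on invariant tensors. Hence (2.9) is an elliptic system on $\mathbb R^3$ with principal part $h^{ij}\partial_i\partial_j$, even inside an ergoregion.

Decompose tensors along and normal to the slices $t=\mathrm{const}$, and insert a factor $i$ for each normal index. Then $\Delta_L$ and $\Box$ become the corresponding operators of the Riemannian metric $N^2dt^2+h$, up to first-order terms with coefficients $O(\sqrt q)$.

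We use one result of Lee [13]. On $\mathbb H^4$ and on its quotient $S^1\times\mathbb R^3$, the operators $\Delta_L+6$ on symmetric tensors and $\Box-3$ on vector fields are isomorphisms $C^{2,\alpha}_s\to C^{0,\alpha}_s$ for $0<s<3$.

## 3 A priori estimates

Throughout this section $0\le\varepsilon\le2$. The positive constants $c$ and $C$ do not depend on the soliton, and $d$ denotes distance to the axis.

### 3.1 Curvature and gradients

Where $\nabla p\ne0$, let $\nu=\nabla p/|\nabla p|$ and let $e$ be a unit vector orthogonal to $\nu$. Put $f=\log|\nabla p|$ and $j=\frac12\sigma|\nabla p|$.

On any surface, $K=\operatorname{div}(\nabla f-\nu\,\Delta p/|\nabla p|)$. Here $\Delta p/|\nabla p|=2j-w_\nu$, and (2.4) and (2.5) give

$$\operatorname{div}(2j\nu)=2j^2-2jw_\nu-\operatorname{tr}S,$$

$$\operatorname{div}(w_\nu\nu)=3-y-\tfrac32w_\nu^2-\tfrac12\operatorname{tr}S+2jw_\nu+w_ef_e-w_\nu f_\nu .$$

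The terms containing $\nabla m$ cancel. With $\mathcal M=L-2w_\nu\partial_\nu$ we obtain

$$\mathcal Mf=-3+2j^2-4jw_\nu+\tfrac32w_\nu^2 .$$

Let $G=|\nabla\log p|$. Then $2j=(1-v)G$ and $\mathcal M\log p=-vG^2-2w_\nu G$. Since $|v|<1$,

$$\mathcal M\log G=-3+\tfrac32\left(w_\nu+\tfrac23vG\right)^2+\tfrac16(3-v^2)G^2\ \ge\ -3+\tfrac13G^2 . \tag{3.1}$$

The same holds for $m$.

**Lemma 4.** The curvature of $h$, the gradient $\nabla\log N$ and the extrinsic curvature of the slices are uniformly bounded, with all derivatives. So are $\nabla\log b$, $\nabla\log p$ and $\nabla\log m$ on $\{d\ge1\}$. Also $|\nabla b|\le C(1+b)$.

*Proof.* By Lemma 3 we may write $g=-V^2(dt+A)^2+h'$, where $h'=\gamma+(W/V)^2d\phi^2$ is complete.

Theorem 1.3 of [8] applies to a four-dimensional metric with $\mathrm{Ric}=-3g$ and a timelike Killing field. It bounds the Riemann tensor by $C(1+a^{-2})$ at the centre of any relatively compact ball of radius $a$. Norms and balls refer to $V^2(dt+A)^2+h'$.

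With $F=V\,dA$, the components of the Riemann tensor therefore give

$$\frac{\nabla_i\nabla_jV}{V}+\tfrac14F_{ik}F_j{}^k=O(1),\qquad |\nabla F|\le C(1+|\nabla\log V||F|),\qquad |\mathrm{Rm}(h')|\le C(1+|F|^2).$$

So $V''\le CV$ along every complete geodesic of $h'$. As $V>0$, this forces $|\nabla\log V|\le C$. Now integrate the first relation along a short geodesic in a direction where $F$ is largest, and use the second. This gives $|F|\le C$. Elliptic regularity in harmonic coordinates on local covers bounds all derivatives.

Near the axis, $A$ is obtained from $dA$ by integrating along normal geodesics. Hence $VA$ has bounded derivatives there and vanishes on the axis. Since $|VA|=|v|$, we have $|v|\le\frac12$ for $d\le d_0$, with $d_0$ uniform. In this region the lemma follows from $N^2=V^2/(1-v^2)$ and $h=h'-V^2A\otimes A$.

The curvature bound for $h'$ gives $|K|\le C$ and $|\nabla^2(W/V)|\le CW/V$. Hence $|\nabla w|\le C$ for $d\ge d_0/4$. The Cheng–Yau cutoff argument [14], applied to (3.1), then bounds $\nabla\log p$ and $\nabla\log m$ for $d\ge d_0/2$. This bounds $\nabla\log\sigma$ and $q$ there, and elliptic estimates for (2.4) complete the proof. ∎

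**Lemma 5.** There are $\lambda<1$ and $d_1$ such that $|\nabla w|^2\le8$ and $|v||\nabla w|^2\le6\lambda$ wherever $d\ge d_1$.

*Proof.* For a quantity $X$, let $X_\infty$ be the limit as $D\to\infty$ of its supremum over all solitons and all points with $d\ge D$. Along points that realize $X_\infty>0$, Lemma 4 gives $\nabla X\to0$ and $\limsup\Delta X\le0$.

Thus (3.1) gives $G_\infty\le3$, and likewise for $m$. In the limit we therefore have $\|S^\circ\|\le\frac94(1-v^2)$ and $|\nabla v|\le3(1-v^2)$. Equation (2.6) then gives $y_\infty\le\frac74$.

Suppose $(|v|y)_\infty\ge\frac32$. In the limit $|v|\ge\frac67$ and $\nabla(vy)=0$, so (2.6) gives

$$3\left(\frac{3}{2|v|}-1\right)\le3(y-1)\le(1-v^2)\left(\frac94+\frac{3\sqrt y}{|v|}\right)\le7(1-v^2).$$

For $|v|\le0.9$ the left side is at least $2$ and the right side is at most $13/7$. For $|v|\ge0.9$ the left side is at least $1.5$ and the right side is at most $1.33$. Both cases are impossible, so $(|v|y)_\infty<\frac32$. ∎

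### 3.2 Optical geometry

The *optical metric* $\gamma/N^2$ extends continuously to the closed half-disc $\bar\Sigma$. It equals $d\theta^2$ on the conformal boundary, which meets the axis at right angles at the poles. Let $\ell$ be the optical length of the axis.

**Lemma 6.**

(a) The optical distance between boundary points $\theta$ and $\theta'$ is $|\theta-\theta'|$.

(b) Every point lies within optical distance $(\pi+\ell)/2$ of the conformal boundary.

(c) Every point $x$ lies within optical distance $C/N(x)$ of the conformal boundary. It also lies within $\gamma$-distance $C(1+\log_+(R/N(x)))$ of $\{N\ge R\}$.

*Proof.* Consider a curve that joins two non-polar points of the conformal boundary and minimizes optical length among nearby curves. We claim that it stays in the conformal boundary.

It cannot pass through a pole, since the corner could be cut. It cannot touch the axis, which is a geodesic, since it would then follow the axis to a pole. So any part of it in the interior is a stable geodesic with non-polar ends.

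On such a part let $ds=N\,d\ell_\gamma$, where $\ell_\gamma$ is $\gamma$-arclength. Then $s$ ranges over all of $\mathbb R$. Write a prime for $d/ds$, let $\nu$ be the $\gamma$-unit normal, and let $\bar K$ be the optical Gauss curvature. For any function $U$,

$$N^2U''=\nabla^2U(e,e)-\nabla\log N\cdot\nabla U,$$

where $e$ is the $\gamma$-unit tangent. Since $\bar K=N^2(K+\Delta\log N)$, equations (2.2) and (2.3) give

$$\frac{\bar K}{N^4}-\frac{N''}{N}=\frac{b''}{b}+\frac{\sigma^2\omega_\nu^2}{2N^2}.$$

Stability under a normal variation of optical size $\psi/N$ therefore implies $\int(b''/b)\psi^2\le\int\psi'^2$ for compactly supported $\psi$. Integrating by parts gives

$$\int(b'/b)^2\psi^2\le6\int\psi'^2 .$$

Letting $\psi\to1$ shows that $b$ is constant. But $b\to\infty$ at both ends. This proves the claim, and with it (a).

If (b) failed at $x$, every loop of length at most $\pi+\ell$ based at the boundary equator would stay away from $x$. The loop $\partial\bar\Sigma$ has this length and winds once around $x$. So a shortest loop winding once around $x$ would exist, contradicting the claim.

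For (c), combine $L\log N\ge3$, Lemma 4 and Laplacian comparison. They show that $\log N-c\operatorname{dist}(x,\cdot)^2$ is an $L$-subsolution on the unit ball about $x$ in $\mathbb R^3$. Hence $N\ge e^cN(x)$ somewhere on that ball. Iterating, and using $|\nabla\log N|\le C$, gives both statements. ∎

### 3.3 The conformal boundary

Let $B_\rho(\theta_*)=\{z<\rho,\ |\theta-\theta_*|<\rho\}$. A *chart* of radius $\rho$ is an equivariant embedding $\psi$ of this box that differs from the identity by $O(z^{7/4})$, with any constants. Write $\tau=\psi^*g-g_\varepsilon$. We call $\psi$ an *$\eta$-chart* if $\|\tau\|_{C^4}\le\eta$.

**Lemma 7.** There is $\eta>0$ with the following property. If an $\eta$-chart of radius $\rho\le\eta$ exists, then there is a concentric chart of radius $\rho/2$ in which

$$|\nabla^l\tau|\le C_l\left(\varepsilon z^2+(z/\rho)^{5/2}\right)\qquad\text{for all } l. \tag{3.2}$$

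*Proof.* We first fix the gauge. Cut off $\tau$ near the edge of the box. On a fixed thin collar $\{z<z_0\}$, seek a harmonic map $\exp X$ from the resulting metric to $g_\varepsilon$, with $X=0$ at $z=z_0$.

The linearized operator is $\Box-3$ up to small terms. On the collar, invariant vector fields satisfy $L|X|\ge2|X|-|(\Box-3)X|$, while $Lz^s\le z^s$ for $0\le s\le3$. By the maximum principle, the operator is invertible with weights $0$ and $7/4$.

The contraction principle then gives a solution of size $O(\eta)$, which is also $O(z^{7/4})$. We obtain a chart of radius $3\rho/4$ in which (2.9) holds with $\tilde g=g_\varepsilon$, and $\tau$ is $O(\eta)$ in $C^3$.

Next take coordinates centred at a boundary point and co-rotating with the boundary there, and dilate them by $1/\rho$. In these coordinates $g_\varepsilon$ is $O(\eta)$-close to Poincaré AdS. Equation (2.9) becomes a linear system $\mathcal L\tau=O(\varepsilon\rho^2z^2)$, whose coefficients are $O(\eta)$-close to those of $\Delta_L+6$ on $\mathbb H^4$.

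Extend $\mathcal L$ to all of $\mathbb H^4$ with the same closeness. For small $\eta$ it is invertible with weights $1$, $2$ and $5/2$. Its commutator with a cutoff that is smooth up to $z=0$ has coefficients $O(z)$. Three nested cutoffs thus improve the uniform bound on $\tau$ from $O(1)$ to $O(z)$, then to $O(z^2)$, and finally to $O(\varepsilon\rho^2z^2+z^{5/2})$. Undoing the dilation gives (3.2). ∎

**Patching.** Suppose two overlapping charts both have $\tau=O(z^s)$, with $0<s\le2$. In each of them $z=N^{-1}(1+O(z^s))$ and $d\theta=*dz+O(z^{1+s})$, where $*$ is the Hodge star of the meridian plane. The two $\theta$-coordinates agree at $z=0$.

Integrating from the boundary, we see that the charts differ by $O(z^s)$, with constants controlled by those of $\tau$. They can therefore be joined near the boundary by a partition of unity, keeping the estimate. The joined chart is injective by Lemma 6(a).

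Let $\rho(\theta)$ be the supremum of the radii, at most $\eta$, of $\eta$-charts centred at $\theta$. This function is positive and 1-Lipschitz.

**Proposition 8.** Suppose $\sigma\le C_0$ on $\{N\ge R\}$, where $R\ge1$. Then $\rho\ge c/R$, with $c$ depending only on $C_0$ and $\Omega$. The charts of Lemma 7 cover $\{N\ge R/c\}$.

*Proof.* The last statement follows from the first and Lemma 6(c), because a path of small optical length that ends on the boundary stays in a chart.

For the first statement we use the following blow-up twice. Suppose we have solitons and points $\theta_j$ with $\rho_j=\rho(\theta_j)\to0$. Suppose also that, for every fixed $A$ and large $j$, $\rho\ge\rho_j/2$ on $|\theta-\theta_j|\le A\rho_j$. Dilate $t$, $z$ and $\theta-\theta_j$ by $1/\rho_j$, and take a base point in the chart at $\theta_j$.

By Lemma 4 a subsequence converges to a complete solution. By Lemma 7 the limit has a collar of uniform width, in whose local charts it is Poincaré AdS up to $O(z^{5/2})$.

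Every point of the limit with large $N$ lies in this collar. Indeed, by Lemma 6(c) it comes from points joined to the boundary by paths of small rescaled optical length. By Lemma 6(a), these paths end at bounded rescaled distance from $\theta_j$, so they stay in a chart.

It suffices to show that the limit is exactly Poincaré AdS. In that case, use the patched charts for rescaled $z<z_1$ and the convergence maps for $z>z_1$. They differ by $O(z_1^2)+o(1)$ near $z=z_1$. Joining them gives an $\eta$-chart of radius $2\rho_j$ when $z_1$ is small and $j$ is large, which is a contradiction.

*Step 1: $\rho\ge c\min(1/R,\sin\theta)$.* If this fails, let $\theta_j$ minimize the ratio of the two sides, and rescale $\phi$ by $\sin\theta_j/\rho_j\to\infty$. Since $|\nabla b|\le C(1+b)$, the axis recedes to infinity. The limit is a complete surface on which $\sigma\to1$ and $\omega\to\mathrm{const}$, uniformly as $N\to\infty$.

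On this surface, any $f$ with $Lf\ge0$, bounded gradient, and $f\to0$ as $N\to\infty$ satisfies $f\le0$. To see this, let $\varrho$ be a smoothed distance function and put

$$U=\exp\big(\alpha(\varrho-A\log N)\big).$$

Then $LU\le0$ for large $A$ and small $\alpha$, and $U$ grows exponentially on $\{N\le N_1\}$. Apply the maximum principle on that set to $f-\mu U$, and let $\mu\to0$ and $N_1\to\infty$.

If $\sin\theta_j\to0$, the limit is static by Lemma 3. Then $L\log\sigma=0$, and so $\sigma\equiv1$.

Otherwise $\sigma$ is bounded in the limit, because $\rho_jR_j\to0$. Taking $f=-\log\sigma$ gives $\sigma\ge1$, so $p$ and $m$ are bounded. By (2.4), both $p$ and $e^{-Cp}$ are subsolutions for large $C$. Hence $p$ is constant, and so is $m$.

In both cases $S=0$. Put $\beta=\sqrt W$. By (2.5) and (2.6), $E=\beta^3(1-y)$ is constant and

$$\nabla^2\beta=\left(\beta+\frac{E}{2\beta^2}\right)\gamma .$$

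If $E<0$, then $y$ is unbounded along a descending gradient line of $\beta$, contrary to Lemma 4. If $E>0$, then $\beta$ is uniformly convex and hence proper, whereas its level sets in the collar are noncompact. So $E=0$, and $\gamma=d\beta^2/\beta^2+\beta^2dx^2$ with $x\in\mathbb R$. This is Poincaré AdS.

*Step 2: $\rho\ge c/R$.* If this fails, let $\theta_j$ minimize $\rho$. By Step 1, $\theta_j$ is within $C\rho_j$ of a pole. The limit contains the axis, and it is static by Lemma 3.

Let $x$ be the rescaled boundary distance from the pole. By Step 1, the limit has charts of radius $c(1+x)$ at distance $x$, in which

$$\tau=O\big((z/(1+x))^{5/2}\big). \tag{3.3}$$

Hence $P\to0$ uniformly as $N\to\infty$. By Lemma 4, also $P\to0$ as $N\to0$.

Suppose $\sup P>0$. On $\{P\ge\frac12\sup P\}$ the function $N$ is bounded above and below, and

$$(L-2\nabla\log N\cdot\nabla)(P+\mu/N)\ge3\mu P/N^3 .$$

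For small $\mu>0$ this contradicts the Omori–Yau maximum principle on that set. Thus $P\le0$.

Now fix a large $N_1$. By (3.3), the level set $\{N=N_1\}$ is a curve from the axis to $x=\infty$ along which $\sigma$ increases. Also by (3.3), $H=O(x^{-1/2})$ along it, since $H$ vanishes for Poincaré AdS.

On the other hand $H=0$ on the axis, and $H$ is nondecreasing along the curve by (2.8). So $P=0$ on the curve. The strong maximum principle for (2.7) gives $P\equiv0$ and $\nabla_h^2N=Nh$. Then $h=dN^2/N^2+N^2h_0$, where $h_0$ is a flat plane. This is again Poincaré AdS. ∎

### 3.4 The ergoregion threshold

For $\varepsilon$ bounded away from $2$, Lemma 3 supplies the hypothesis of Proposition 8. That bound degenerates at $\varepsilon=2$, and we now replace it.

**Proposition 9.** Under the assumption of Theorem 1(b), $\sigma\le C$ for all solitons with $0\le\varepsilon\le2$.

*Proof.* Let $M=\sup\sigma$, so that $1\le M<\infty$. We bound the width of the boundary collar in terms of $M$, and then $M$ in terms of that width.

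*Step 1: there is $C_0$ such that*

$$\sigma\le C_0\quad\text{wherever}\quad N\ge C_0M^{(1+\lambda')/2}, \tag{3.4}$$

*where $\lambda'\in(\lambda,1)$ is fixed and $\lambda$ is from Lemma 5.*

By Lemma 6(a), $\theta$ extends to a function $\Theta:\bar\Sigma\to[0,\pi]$ that is 1-Lipschitz for the optical metric. Choose a uniformly Lipschitz function $\chi_0(\theta)\in[0,1]$, equal to $1$ where $m_0\le\frac12$ and to $0$ where $m_0\ge1$. Smoothing $\chi_0\circ\Theta$ at unit scale gives $\chi\ge0$ with

$$|\chi-\chi_0\circ\Theta|+|\nabla\chi|+|L\chi|\le C/N .$$

For small $\alpha,\mu>0$ and large $A$, define

$$u=-\log\big(4(m+\mu/M)\big),\qquad \tilde w=-\frac1\alpha\log\left(W^{-\alpha}+M^{-\alpha}\chi\right).$$

On the set $\{u>0\}$ consider

$$\Psi=\tilde w+\Phi(u),\qquad \Phi(u)=\lambda'u-A/u .$$

Note that $\Phi'\ge\lambda'$ and $|\Phi''|\le2\Phi'^2/\sqrt{\lambda'A}$.

By (2.4), $Lu\ge-(|v|+\mu)|\nabla u|^2$. Put $\vartheta=W^{-\alpha}/(W^{-\alpha}+M^{-\alpha}\chi)\in(0,1]$. Since $W\le MN^2$,

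$$\nabla\tilde w=\vartheta\left(\nabla w+O(N^{2\alpha-1})\right),\qquad L\tilde w\ge\vartheta\left(6-\alpha|\nabla w|^2-CN^{2\alpha-1}\right).$$

On $\{u>0\}$ we have $1/\sigma=m-\omega\le C$, so $b\ge cN$. Hence Lemma 5 applies there once $N\ge R_0$, for a large constant $R_0$.

At a critical point of $\Psi$ we have $\Phi'|\nabla u|=|\nabla\tilde w|$. If $N\ge R_0$ at such a point, then

$$L\Psi\ge\vartheta\left[6-\frac{6\lambda}{\lambda'}-8\left(\alpha+\frac{\mu}{\lambda'}+\frac{2}{\sqrt{\lambda'A}}\right)-CN^{2\alpha-1}\right]>0,$$

provided $\alpha$, $\mu$, $1/A$ and then $1/R_0$ are chosen small. So $\Psi$ has no interior maximum with $N>R_0$.

It remains to bound $\Psi$ elsewhere. As $u\to0$ we have $\Psi\to-\infty$, and everywhere $\Phi(u)\le\lambda'\log M+C$. On $\{N\le R_0\}$ we have $\tilde w\le w\le\log M+C$. At the conformal boundary of $\{u>0\}$ we have $\chi\to1$, so $\tilde w\le\log M+o(1)$. Therefore

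$$\Psi\le(1+\lambda')\log M+C .$$

Now take a point with $N\ge1$ and $\sigma>C_0$. Since $p_0+m_0\ge2$, either $m_0(\Theta)\ge1$ or $p_0(\Theta)\ge1$ there. The roles of $p$ and $m$ can be exchanged, so assume the former.

Then $\chi\le C/N$, which gives $\tilde w\ge w-C$. Also $m\le2/\sigma$ and $M\ge\sigma$, so $u\ge1$ if $C_0$ is large. Thus $N^2\le W\le CM^{1+\lambda'}$. Enlarging $C_0$ proves (3.4).

*Step 2: $M\le CR$, where $R=C_0M^{(1+\lambda')/2}$.*

By (3.4) and Proposition 8, a level set $\{N=1/z_*\}$ with $z_*=c/R$ lies well inside charts satisfying (3.2). In these charts $\sigma\le2$. We claim that $p,m\ge cz_*^2$ on this level set. This is clear near the poles.

Let $Z$ be the finite set on which $|\Omega\sin\theta|=\frac12$. By nondegeneracy,

$$p_0,\ m_0\ge c\operatorname{dist}(\theta,Z)^2\qquad\text{for all }\varepsilon\in[0,2].$$

Given $\theta$ away from the poles, choose $\theta'$ within $Cz_*$ of it such that $\operatorname{dist}(\theta',Z)\ge2z_*$.

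By (2.4), $1-e^{-2p}$ is a nonnegative supersolution in the chart. For large $A'$, the function

$$B=1-(\theta-\theta')^2/z_*^2-A'z/z_*$$

is a subsolution where it is positive. Comparison gives $1-e^{-2p}\ge cz_*^2B$. Hence $p\ge cz_*^2$ at the point $(z,\theta)=(z_*/2A',\theta')$.

That point is at bounded distance from the given point of the level set. The bound on $\nabla\log p$ in Lemma 4 now proves the claim for $p$, and $m$ is treated in the same way.

Since $p+m=2/\sigma\ge1$, we get $pm\ge cz_*^2$ on the level set. The minimum principle for $pm$ extends this bound to $\{N\le1/z_*\}$. Because $\sigma^{-2}\ge pm$, we conclude that $M\le CR$.

Thus $M\le CM^{(1+\lambda')/2}$ with $\lambda'<1$, so $M\le C$. ∎

### 3.5 Compactness

**Proposition 10.** The set of solitons with $0\le\varepsilon\le\varepsilon_1$ is compact if $\varepsilon_1<2$. Under the assumption of Theorem 1(b), it is also compact for $\varepsilon_1=2$.

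*Proof.* In both cases $\sigma\le C$. Proposition 8 and patching give a collar of uniform width with uniform bounds $\tau=O(z^2)$. This collar contains $\{N\ge R\}$ for a fixed $R$. It remains to control the core $\{N\le R\}$.

By Lemma 4, $b\ge c$ at a small fixed distance from the axis along each normal geodesic. Since $\sigma\le C$, it follows that $N\ge c$ on the axis.

Integrate $\Delta_\gamma W=6W$ over the core:

$$\int_{\text{axis}\,\cap\,\text{core}}N\,d\ell_\gamma+6\int_{\text{core}}W=\int_{N=R}\partial_\nu W\le C .$$

Hence $\ell\le C$. By Lemma 6(b), every point is at bounded optical distance from the boundary. Since $|\nabla\log N|\le C$, that distance is also at least $c/N$. So $N\ge c$ everywhere.

Lemma 6(c) now places the core within bounded distance of the collar. Together with the curvature bound, this bounds the injectivity radius of $h$ from below.

Equivariant Cheeger–Gromov compactness gives smooth subsequential convergence on the core. The uniform $O(z^2)$ bounds give convergence with weight $7/4$ on the collar. ∎

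## 4 Soliton solutions

### 4.1 Local structure

Let $g_*$ be a soliton with amplitude $\varepsilon_*$. Put $\tilde g=g_*+g_\varepsilon-g_{\varepsilon_*}$ and $g=\tilde g+\tau$. The left side of (2.9) is a real-analytic map

$$\mathcal F:\mathbb R\times C^{2,\alpha}_{7/4}\to C^{0,\alpha}_{7/4}$$

on invariant tensors, defined near $(\varepsilon_*,0)$.

By Sec. 2.3, $\partial_\tau\mathcal F$ is elliptic and differs from the invertible AdS operator by terms whose coefficients decay at infinity. The same is true along the segment joining the two operators. Hence $\partial_\tau\mathcal F$ is Fredholm of index zero, and so is $\Box-3$ on invariant vector fields.

The latter operator is invertible. An invariant field $X$ in its kernel is dual to a one-form on $\Sigma$, and integration by parts gives

$$\int_\Sigma W\left(|dX|^2+(\operatorname{div}_gX)^2+6|X|^2\right)=0 .$$

The boundary term vanishes because $2\cdot\frac74>3$. Every term is nonnegative even in an ergoregion, so $X=0$. (Compare [15] for the role of the $t$–$\phi$ reflection.) This has two consequences.

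First, the Bianchi identity applied to (2.9) gives $\Box\xi+\mathrm{Ric}(\xi)=0$. So $\xi=0$ at every zero of $\mathcal F$ near $(\varepsilon_*,0)$, and these zeros are solitons.

Second, every nearby soliton can be put in the gauge $\xi=0$ by a unique diffeomorphism close to the identity. Moreover, any identification between two metrics near $g_*$ is close to the identity. The patching estimate controls it on a collar, and an isometry is determined by its restriction to an open set.

Thus the set of solitons is Hausdorff, and near $g_*$ it is homeomorphic to $\mathcal F^{-1}(0)$.

Call a soliton *nondegenerate* if every invariant solution of the linearized Einstein equation in $C^{2,\alpha}_{7/4}$ is pure gauge. By the same two facts, near $g_*$ this is equivalent to invertibility of $\partial_\tau\mathcal F$.

**Lemma 11.** Near any soliton $g_*$, the nondegenerate solitons other than $g_*$ form finitely many arcs that end at $g_*$ and are parametrized by $\varepsilon$. The number of arcs with $\varepsilon>\varepsilon_*$ has the same parity as the number with $\varepsilon<\varepsilon_*$.

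*Proof.* Lyapunov–Schmidt reduction gives an analytic system $f(\varepsilon,x)=0$ with $x$ and $f$ in the same finite-dimensional space. Nondegeneracy means $\det\partial_xf\ne0$.

Complexify, and keep the irreducible components of the zero set on which this determinant does not vanish identically. They form a complex curve that is invariant under conjugation.

Near the base point, $\varepsilon$ is a finite covering map on this curve. For $\varepsilon\ne\varepsilon_*$ it is unbranched and the determinant is nonzero. Over real $\varepsilon$, the non-real points come in conjugate pairs. So on either side of $\varepsilon_*$, the number of real points has the parity of the degree of the covering. ∎

### 4.2 Zero rotation

The next statement is the known uniqueness of AdS [16]. We include a short proof valid for our boundary regularity.

**Lemma 12.** The only soliton with $\varepsilon=0$ is global AdS, and it is nondegenerate.

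*Proof.* Nondegeneracy follows from Sec. 2.3. By Lemma 3, any soliton with $\varepsilon=0$ is static.

Let $Q=|\nabla b|^2-b^2$. The static equations are symmetric in $N$ and $b$, so $Q$ satisfies the analogue of (2.7) off the axis. By (3.2), $P\to-1$ and $Q\to1$ at infinity, and $Q=1$ on the axis. The maximum principle gives $P\le-1$ and $Q\le1$.

Near the axis,

$$Q=1+(N''/N-1)\,d^2+O(d^4),$$

where primes denote arclength derivatives along the axis. Hence $N''\le N$ there.

On an end of the axis $N'>0$, so $P'=2N'(N''-N)\le0$. Since $P\to-1$, we get $P\ge-1$ on that end. The strong maximum principle gives $P\equiv-1$ and $\nabla_h^2N=Nh$.

So $h$ is hyperbolic, and $N$ is the hyperbolic cosine of the distance from a point. By the patching estimate, the resulting isometry with $g_0$ is asymptotic to the identity. ∎

### 4.3 Proof of Theorem 1

Take $\varepsilon_1<2$ in case (a), and $\varepsilon_1=2$ in case (b). Consider the nondegenerate solitons with $0<\varepsilon<\varepsilon_1$. By Proposition 10 and Lemma 11, their closure is a finite graph. Each vertex with $0<\varepsilon<\varepsilon_1$ has even degree.

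By Lemma 12, the only vertex at $\varepsilon=0$ is global AdS, and it has degree one. Its connected component must contain another vertex of odd degree, and that vertex lies at $\varepsilon=\varepsilon_1$.

By Lemma 11, an odd number of arcs leave this vertex towards $\varepsilon>\varepsilon_1$, so at least one does. This gives a continuous path from global AdS to amplitudes greater than $\varepsilon_1$, and proves both parts. ∎

### 4.4 Normal modes

We now prove Corollary 2. For an invariant function $\psi$, the equation $\Box(\psi e^{in\phi})=0$ reads

$$-L\psi+n^2\frac{pm}{N^2}\,\psi=0 .$$

Let $\Lambda_n$ be the bottom of the spectrum of the Friedrichs extension of this operator on $L^2(\Sigma,W\,dA_\gamma)$.

Multiply $L\log N\ge3$ by $\psi^2$ and integrate by parts. This gives $\int W|\nabla\psi|^2\ge c\int W\psi^2$. The potential equals $n^2(b^{-2}-\omega^2N^{-2})$, and its negative part decays at infinity. So the essential spectrum lies in $[c,\infty)$. The same form of the potential shows that $\Lambda_n$ varies continuously along the path.

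For $\varepsilon\le2$ we have $pm>0$ by Lemma 3. Hence $\Lambda_n>0$, and there is no such mode.

Now follow the arc that leaves $\varepsilon=2$, and fix any $\varepsilon'>2$ on it. That soliton has $pm<0$ on an open set, so $\Lambda_n<0$ for all large $n$. Therefore $\Lambda_n=0$ at some $\varepsilon_n\in(2,\varepsilon')$. There zero lies below the essential spectrum, so it is an eigenvalue. Choosing the smallest such $\varepsilon_n$ gives $\varepsilon_n\to2$. ∎

## 5 Conclusions

We have proved that vacuum AdS$_4$ solitons exist for every differential rotation profile throughout the range without an ergoregion. For all multipoles, even and odd, they also exist on an interval beyond the threshold. This establishes the continuation past $\varepsilon=2$ that was observed numerically in [1, 2] for the lowest even cases. The curvature of all solitons with $\varepsilon\le2$ is uniformly bounded, so any branch along which it diverges must do so from $\varepsilon>2$.

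Corollary 2 shows that the linear onset of scalar hair on solitons is at $\varepsilon=2$ for every multipole. A hair-free window above $\varepsilon=2$, as suggested in [2], can therefore persist only for a bounded range of azimuthal numbers.

Several questions remain open here. Our $\delta$ is not explicit, so we do not recover the numerical maximal amplitudes. We have not proved uniqueness for $\varepsilon>0$, and we have not studied smoothness of the conformal compactification beyond $C^1$. We have also not treated the black hole branches, which would require versions of the estimates of Sec. 3 that hold up to a horizon.

## References

[1] J. Markevičiūtė and J. E. Santos, *Stirring a black hole*, JHEP 02 (2018) 060, arXiv:1712.07648.

[2] H.-B. Li, T.-T. Hu, B.-S. Song, S. Sun and Y.-Q. Wang, *Deforming black holes with even multipolar differential rotation boundary*, arXiv:1903.11967.

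[3] *Deforming black holes with odd multipolar differential rotation boundary*, arXiv:1906.06183.

[4] T. Crisford, G. T. Horowitz and J. E. Santos, *Attempts at vacuum counterexamples to cosmic censorship in AdS*, arXiv:1805.06469.

[5] P. T. Chruściel and E. Delay, *Non-singular, vacuum, stationary space-times with a negative cosmological constant*, arXiv:gr-qc/0512110.

[6] P. T. Chruściel, E. Delay and P. Klinger, *Non-singular spacetimes with a negative cosmological constant*, III and IV, arXiv:1701.03718 and arXiv:1708.04947.

[7] M. T. Anderson, P. T. Chruściel and E. Delay, *Non-trivial, static, geodesically complete, vacuum space-times with a negative cosmological constant*, arXiv:gr-qc/0211006.

[8] B.-L. Chen, *On stationary solutions to the vacuum Einstein field equations*, arXiv:1606.00543.

[9] S. Gao and R. M. Wald, *Theorems on gravitational time delay and related issues*, Class. Quantum Grav. 17 (2000) 4999.

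[10] M. T. Anderson, *Convergence and rigidity of manifolds under Ricci curvature bounds*, Invent. Math. 102 (1990) 429.

[11] P. T. Chruściel and W. Simon, *Towards the classification of static vacuum spacetimes with negative cosmological constant*, J. Math. Phys. 42 (2001) 1779.

[12] B. Buffoni and J. Toland, *Analytic Theory of Global Bifurcation*, Princeton University Press (2003), which develops the method of E. N. Dancer.

[13] J. M. Lee, *Fredholm operators and Einstein metrics on conformally compact manifolds*, Mem. Amer. Math. Soc. 183 (2006), arXiv:math/0105046.

[14] S.-Y. Cheng and S.-T. Yau, *Differential equations on Riemannian manifolds and their geometric applications*, Comm. Pure Appl. Math. 28 (1975) 333.

[15] P. Figueras and T. Wiseman, *On the existence of stationary Ricci solitons*, Class. Quantum Grav. 34 (2017) 145007.

[16] X. Wang, *On the uniqueness of the AdS spacetime*, Acta Math. Sinica 21 (2005) 917.
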